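\documentclass[12pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\G}{\mathbf{G}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\pH}{{}^p\mathcal{H}}
\newcommand{\Fl}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Hom}{\mathrm{Hom}}

\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{exemple}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

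\begin{document}

\title{Deligne-Lusztig varieties, loop spaces and torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite reductive group and let $\ell$ be any non-defining prime. We determine the unipotent part of the integral $\ell$-adic cohomology of the Deligne-Lusztig variety of a positive braid in degrees less than $m$, where $m$ is the number of times the braid runs through all the simple reflections. The answer is the same for all braids: it is the cohomology of the loop space of the $\ell$-completed classifying space of $G$. It follows that the torsion-freeness which underlies the Coxeter case of Brou\'e's conjecture does not extend to the other varieties of that conjecture. For the full twist, it fails in every split simple group of rank at least two.
\end{abstract}

\section*{Introduction}

Dudas and Rouquier \cite{DR} have shown that the mod-$\ell$ cohomology of a Deligne-Lusztig variety can determine a decomposition matrix. They treat the varieties of Coxeter elements, and obtain both the Brauer tree of the principal block and the derived equivalence predicted by Brou\'e. Both results depend on the absence of torsion in the cohomology, a hypothesis isolated in \cite{Du1} and established in \cite{Du2,DR}.

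It is natural to ask what the integral cohomology looks like for other varieties. Torsion-freeness is known for certain varieties attached to general linear groups \cite{BR2,Gh}. Much is known with coefficients in characteristic zero \cite{DMR,BDR}. Eteve \cite{Et2} has recently proved that the integral cohomology complex of a suitable root of the full twist has no self-extensions, but this does not describe its cohomology groups.

We compute these groups in low degrees, for all groups, all positive braids and all non-defining primes. Call a word $\bw$ in the simple reflections \emph{$m$-full} if it can be cut into $m$ consecutive pieces, each containing every simple reflection. Let $\Y_\ell(\bw)$ be the quotient of the Deligne-Lusztig variety $\Y(\bw)$ which carries the contribution of the unipotent $\ell$-blocks. Our main result (Theorem \ref{thm:main}) is that
\[
\HH^j(\Y_\ell(\bw),\Z_\ell)\ \simeq\ \HH^j\big(\Omega(BG^\wedge_\ell),\Z_\ell\big)\qquad\text{for } j<m .
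\]
When $G$ is split semisimple and $\ell$ is large, the loop space can be replaced by the product of the Eilenberg-MacLane spaces $K(\Z_\ell/(q^{d_i}-1),2d_i-2)$, where the $d_i$ are the degrees of the Weyl group (Theorem \ref{thm:explicit}). In positive degrees this cohomology is entirely torsion. We deduce that for every $d$ there are $d$-th roots of the full twist whose varieties have torsion in the principal $\Phi_d$-block (Corollary \ref{cor:roots}). An extension of the method of \cite{DR} to non-cyclic defect groups will therefore have to take torsion into account.

We do not carry out such an extension, and no new decomposition matrix is determined here. Nor do we settle the question, raised in \cite{DR}, of whether all complex braid groups are good.

\medskip

The first section is independent of reductive groups. It gives a criterion for a variety with an action of a finite group to look like the loop space in low degrees: the equivariant cohomology should be that of a point, and the first cohomology groups should have only trivial composition factors. This is a truncated, geometric form of Benson's description of the loop space homology by squeezed resolutions \cite{Be}.

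The second section verifies the criterion for $\Y_\ell(\bw)$. The main point is the statement on composition factors (Theorem \ref{thm:trivial}). Its proof takes place in the Hecke category, which is linked to Deligne-Lusztig varieties by restriction to the graph of Frobenius, as in \cite{BDR,Et1}. The idea that a long positive braid approximates a projector comes from link homology \cite{Roz,Ho,AH}; see \cite{LW} for general Weyl groups, and \cite{AW} for braids which use every generator repeatedly. We need an estimate that survives restriction to the graph. We obtain it by measuring degrees with the perverse $t$-structure after multiplying by a half twist.

The third section combines the two and gives the applications to Brou\'e's varieties.

\section{Actions with acyclic quotient}

Throughout, $\ell$ and $p$ are distinct primes, $k=\F_\ell$, and $\Lambda$ is $\Z_\ell$ or one of its non-zero finite quotients. Varieties are quasi-projective over $\overline{\F}_p$, their cohomology is \'etale cohomology, and Tate twists are ignored. A finite-dimensional $k\Gamma$-module \emph{has trivial factors} if all its composition factors are isomorphic to $k$. Such a module has non-zero invariants unless it is zero.

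\subsection{Completed classifying spaces}

Let $\Gamma$ be a finite group and let $P=B\Gamma^\wedge_\ell$ be the Bousfield-Kan completion of its classifying space. The map $B\Gamma\to P$ is an isomorphism on homology with coefficients in $k$, the group $\pi_1(P)$ is the largest $\ell$-quotient of $\Gamma$, and all the homotopy groups of $P$ are finite $\ell$-groups \cite[Chapter VII, \S\S4--5]{BK}.

Given $t\geq1$, let $P_t$ be the $t$-th Postnikov section of $P$. It is nilpotent, so it is the top of a finite tower of principal fibrations with fibres $K(\Z/\ell,j)$, where $1\leq j\leq t$. Let $A_t$ be the homotopy fibre of $B\Gamma\to P_t$, and let $\widetilde A_t\to A_t$ be the $\Gamma$-covering classified by $A_t\to B\Gamma$.

\begin{lem}\label{lem:fibre}
\begin{itemize}
\item[$\mathrm{(i)}$] We have $\widetilde A_t\simeq\Omega P_t$, and the $k\Gamma$-modules $\HH^j(\widetilde A_t,k)$ have trivial factors.
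\item[$\mathrm{(ii)}$] The space $A_t$ is connected and $\HH^j(A_t,k)=0$ for $0<j\leq t$.
\end{itemize}
\end{lem}

\begin{proof}
The fibration $\widetilde A_t\to A_t\to B\Gamma$ is pulled back from the path fibration of $P_t$. Its fibre is therefore $\Omega P_t$, whose cohomology groups are finite, and $\Gamma$ acts on them through the $\ell$-group $\pi_1(P)$. This gives (i).

Since $\Gamma$ maps onto $\pi_1(P)$, the space $A_t$ is connected. Let $0<j\leq t$ and assume that $\HH_i(A_t,k)=0$ for $0<i<j$. The Serre spectral sequence yields an exact sequence, with coefficients in $k$,
\[
\HH_{j+1}(B\Gamma)\to\HH_{j+1}(P_t)\to\HH_j(A_t)_{\pi_1(P)}\to\HH_j(B\Gamma)\to\HH_j(P_t).
\]
The map $P\to P_t$ is $(t+1)$-connected, so the first arrow is surjective and the last one is injective. The coinvariants of the $\ell$-group $\pi_1(P)$ on $\HH_j(A_t,k)$ thus vanish, which forces $\HH_j(A_t,k)=0$.
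\end{proof}

\subsection{A comparison criterion}

If $\Gamma$ acts on a variety $Y$, we write $\HH^*_\Gamma(Y,k)$ for the equivariant cohomology, that is, the hypercohomology of $\Gamma$ with coefficients in the cohomology complex of $Y$. For a free action it is the cohomology of $Y/\Gamma$.

\begin{prop}\label{prop:criterion}
Let $\Gamma$ act on a smooth variety $Y$ and let $m\geq1$. Assume that
\begin{itemize}
\item[$\mathrm{(a)}$] $\HH^0_\Gamma(Y,k)=k$ and $\HH^j_\Gamma(Y,k)=0$ for $j>0$;
\item[$\mathrm{(b)}$] $\HH^j(Y,k)$ has trivial factors for $j<m$.
\end{itemize}
Then for $j\leq m$ there are maps $\HH^j(\Omega P,\Lambda)\to\HH^j(Y,\Lambda)$, compatible with cup products and with change of $\Lambda$, which are bijective for $j<m$ and injective for $j=m$.
\end{prop}

\begin{proof}
Put $t=m+2$. We first make the action free. Let $V$ be the sum of $t+1$ copies of the regular representation of $\Gamma$ over $\overline{\F}_p$, and let $V^\circ$ be the open subset on which $\Gamma$ acts freely. Its complement has codimension at least $t+1$, so $\HH^j(V^\circ,k)=0$ for $0<j\leq2t$. Let $\widetilde Z=Y\times V^\circ$ and $Z=\widetilde Z/\Gamma$. The projection $\widetilde Z\to Y$ is an isomorphism on cohomology and on equivariant cohomology in degrees at most $t$. By (a), the variety $Z$ is connected and $\HH^j(Z,k)=0$ for $0<j\leq t$.

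Let $(Z_\alpha)$ be the \'etale topological type of $Z$, an inverse system of connected simplicial sets. For $\alpha$ large, the torsor $\widetilde Z$ gives compatible maps $Z_\alpha\to B\Gamma$, hence coverings $\widetilde Z_\alpha$. We have $\varinjlim\HH^*(Z_\alpha,M)=\HH^*(Z,M)$ for every finite $\Gamma$-module $M$ \cite[\S5]{Fr}. In particular $\varinjlim\HH^*(\widetilde Z_\alpha,\Lambda)=\HH^*(\widetilde Z,\Lambda)$ for $\Lambda$ finite.

The composite $Z_\alpha\to B\Gamma\to P_t$ is null-homotopic for $\alpha$ large. Indeed, if its projection to one stage of the tower of $P_t$ is null-homotopic, then its projection to the next stage factors up to homotopy through a fibre $K(\Z/\ell,j)$ with $1\leq j\leq t$. The resulting class in $\HH^j(Z_\alpha,k)$ dies when $\alpha$ is increased. We may thus fix a lift $Z_{\alpha_0}\to A_t$. It induces compatible $\Gamma$-equivariant maps
\[
f_\alpha:\widetilde Z_\alpha\longrightarrow\widetilde A_t\qquad(\alpha\geq\alpha_0).
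\]

For $\Lambda$ finite, let $D_\Lambda$ be the cone of the map of cochain complexes $C^*(\widetilde A_t,\Lambda)\to\varinjlim C^*(\widetilde Z_\alpha,\Lambda)$. It is a left bounded complex of $\Lambda\Gamma$-modules. There are exact sequences, with coefficients in $k$,
\begin{gather*}
\HH^j(A_t)\to\HH^j(Z)\to\HH^j(\Gamma,D_k)\to\HH^{j+1}(A_t)\to\HH^{j+1}(Z),\\
\HH^j(\widetilde Z)\to\HH^j(D_k)\to\HH^{j+1}(\widetilde A_t).
\end{gather*}
By the first one and Lemma \ref{lem:fibre}(ii), the hypercohomology $\HH^j(\Gamma,D_k)$ vanishes for $j<t$. By the second one, Lemma \ref{lem:fibre}(i) and (b), the module $\HH^j(D_k)$ has trivial factors for $j<m$. If the first non-zero cohomology group of $D_k$ had degree $j<m$, we would get $\HH^j(\Gamma,D_k)=\HH^j(D_k)^\Gamma\neq0$, a contradiction.

So $\HH^j(D_k)=0$ for $j<m$, and the same holds for every $D_\Lambda$ by induction on the length of $\Lambda$. Since $\Omega P$ and $\Omega P_t$ have the same cohomology in degrees less than $t$, this proves the proposition for finite $\Lambda$. The case of $\Z_\ell$ follows by taking inverse limits of finite groups.
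\end{proof}

\section{Deligne-Lusztig varieties}

Let $\G$ be a connected reductive group over $\overline{\F}_p$, with an endomorphism $F$ having a Frobenius endomorphism as a power, and let $G=\G^F$. Fix an $F$-stable Borel subgroup $\B=\T\U$, with $\T$ an $F$-stable maximal torus. Let $W$ be the Weyl group, $S$ its set of simple reflections, $l$ its length function and $w_0$ its longest element. We put $N=l(w_0)$ and $\Fl=\G/\B$. The $\G$-orbit on $\Fl\times\Fl$ indexed by $x\in W$ is denoted by $\cO(x)$. For $s\in S$ we fix a representative $\dot s\in N_\G(\T)$ and write $\U_s$ for the corresponding simple root subgroup.

\subsection{Varieties attached to words}

\noindent\textbf{\thesubsection.1 Definitions.} Let $\bw=(s_1,\ldots,s_n)$ be a word in $S$, with product $w\in W$. We put
\begin{align*}
\X(\bw)&=\{(b_0,\ldots,b_n)\in\Fl^{n+1}\mid(b_{i-1},b_i)\in\cO(s_i),\ b_n=F(b_0)\},\\
\Y(\bw)&=\{(g_0\U,\ldots,g_n\U)\mid g_{i-1}^{-1}g_i\in\U\dot s_i\U,\ g_n\U=F(g_0)\U\}.
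\end{align*}
These are smooth $G$-varieties of pure dimension $n$, and $\Y(\bw)\to\X(\bw)$ is a $G$-equivariant torsor under the finite abelian group $\T^{wF}$ \cite{DL,BR1,DMR}. When the word is reduced, $\X(\bw)$ is the usual variety $\X(w)\subset\Fl$.

Following \cite{Du2}, we denote by $\Y_\ell(\bw)$ the quotient of $\Y(\bw)$ by the largest $\ell'$-subgroup of $\T^{wF}$. Its cohomology is the direct summand of that of $\Y(\bw)$ lying in the unipotent $\ell$-blocks \cite{BMi1,BR1}. It is a torsor over $\X(\bw)$ under the Sylow $\ell$-subgroup $T_\ell$ of $\T^{wF}$.

We say that $\bw$ is \emph{$m$-full} if it is a concatenation of $m$ words, in each of which every element of $S$ occurs.

\medskip

\noindent\textbf{\thesubsection.2 Two vanishing results.} Both lemmas below are essentially known. The first one expresses $\Y(\bw)$, up to an affine fibration, as a Galois covering of an affine space.

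\begin{lem}\label{lem:acyclic}
We have $\HH^0_G(\Y_\ell(\bw),k)=k$ and $\HH^j_G(\Y_\ell(\bw),k)=0$ for $j>0$.
\end{lem}

\begin{proof}
Consider the affine space $\mathbf{A}=\U_{s_1}\times\cdots\times\U_{s_n}\times\U$ and the variety
\[
\widetilde\Y=\{(g,u_1,\ldots,u_n,u)\in\G\times\mathbf{A}\mid g^{-1}F(g)=u_1\dot s_1\cdots u_n\dot s_nu\}.
\]
By Lang's theorem, $\widetilde\Y\to\mathbf{A}$ is a $G$-torsor. Setting $g_i=gu_1\dot s_1\cdots u_i\dot s_i$ defines a $G$-equivariant map $\widetilde\Y\to\Y(\bw)$. As $\U_s\to\U\dot s\U/\U$ is an isomorphism, a point of $\widetilde\Y$ amounts to a point of $\Y(\bw)$ together with a lift $g$ of $g_0\U$. So this map is a $\U$-torsor, and
\[
\HH^*_G(\Y(\bw),k)=\HH^*_G(\widetilde\Y,k)=\HH^*(\mathbf{A},k)=k .
\]
We conclude by taking invariants under the $\ell'$-part of $\T^{wF}$.
\end{proof}

The next statement does not require $\X(y)$ to be affine. It can also be read off from the results of Eteve and Zhu on tilting representations (see \cite{Et1}).

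\begin{lem}\label{lem:artin}
Given $y\in W$, we have $\HH^j(\X(y),k)=0$ for $j>l(y)$.
\end{lem}

\begin{proof}
By Poincar\'e duality we must show that $\HH^j_c(\X(y),k)=0$ for $j<l(y)$. We argue by induction on $l(y)$. If $y$ has minimal length in its $F$-conjugacy class, then $\X(y)$ is affine by a theorem of Orlik-Rapoport and He (see \cite{BR3}), and the result is Artin's vanishing theorem. Any $y$ can be brought to minimal length by moves $y\mapsto y'=syF(s)$ with $s\in S$ and $l(y')\leq l(y)$ (Geck-Pfeiffer, Geck-Kim-Pfeiffer, He; see \cite{HN}). The effect of a move is described in the proof of \cite[Theorem 1.6]{DL}.

If $l(y')=l(y)$, then $\X(y)$ and $\X(y')$ have equivalent \'etale sites. If $l(y')=l(y)-2$, then up to universal homeomorphisms $\X(y)$ is the union of a closed subvariety which is an $\mathbb{A}^1$-bundle over $\X(y')$ and of an open complement which is a $\mathbb{G}_m$-bundle over $\X(sy)$. By induction, the compactly supported cohomology of these two pieces vanishes in degrees less than $l(y')+2$ and $l(sy)+1$ respectively. Both numbers equal $l(y)$.
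\end{proof}

\subsection{Composition factors in low degrees}

\noindent\textbf{\thesubsection.1 Long braids in the Hecke category.} Let $\cD$ be the $\G$-equivariant bounded constructible derived category of sheaves of $k$-vector spaces on $\Fl\times\Fl$, with the convolution $K*K'=p_{13*}(p_{12}^*K\otimes p_{23}^*K')$. All functors are derived. Given $x\in W$, let $j_x$ be the inclusion of $\cO(x)$ and put
\[
\Delta_x=j_{x!}k[l(x)],\qquad\nabla_x=j_{x*}k[l(x)].
\]
The unit object is $\Delta_1=\nabla_1$. We use the standard relations $\nabla_x*\nabla_y\simeq\nabla_{xy}$ when $l(xy)=l(x)+l(y)$, and $\nabla_{x^{-1}}*\Delta_x\simeq\Delta_1$. They imply
\begin{equation}\label{eq:ringel}
\nabla_{w_0}*\Delta_x\simeq\nabla_{w_0x}.
\end{equation}

We shift the perverse $t$-structure by $N$, so that $\Delta_x$ and $\nabla_x$ lie in the heart, and we write $\cD^{\leq i}$ and $\pH^i$ for the result. Filtering by orbits shows that $\cD^{\leq0}$ is generated under extensions by the objects $\Delta_x[i]$ with $x\in W$ and $i\geq0$. The simple objects of the heart are the intersection complexes $L_x$, and $L_{w_0}=k[N]$ is constant. Let $\cC$ be the triangulated subcategory generated by $L_{w_0}$.

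For $s\in S$ we define an endofunctor of $\cD$ by $E_s(K)=K*\Delta_s[1]$, and we put $E_\bw=E_{s_n}\circ\cdots\circ E_{s_1}$. Both projections of $\cO(s)$ to $\Fl$ are $\mathbb{A}^1$-bundles, so
\[
L_{w_0}*\Delta_s\simeq L_{w_0}[-1]\simeq\Delta_s*L_{w_0}.
\]
Hence $\cC$ is stable under the functors $E_s$ and under $\nabla_{w_0}*-$.

\begin{lem}\label{lem:letter}
Let $K\in\cD^{\leq0}$ and $s\in S$. Then $E_s(K)\in\cD^{\leq0}$. Moreover $\pH^0(E_sK)$ is a quotient of $\pH^0(K)$, and its composition factors $L_x$ all satisfy $xs<x$.
\end{lem}

\begin{proof}
Let $\mathbf{P}_s$ be the minimal parabolic subgroup attached to $s$, and let $\pi:\Fl\times\Fl\to\Fl\times\G/\mathbf{P}_s$ be the projection, a $\mathbb{P}^1$-bundle. The decomposition $\overline{\cO(s)}=\cO(s)\sqcup\cO(1)$ gives a distinguished triangle
\[
E_s(K)\longrightarrow\pi^*\pi_*K[2]\longrightarrow K[2]\rightsquigarrow .
\]
The functor $\pi^*[1]$ is $t$-exact and $\pi_*$ has perverse amplitude in $[-1,1]$. It follows that $E_s(K)\in\cD^{\leq0}$ and that, with $M=\pH^0(K)$,
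\[
\pH^0(E_sK)\simeq\pi^*\big(\pH^1(\pi_*M)\big)[1].
\]
By \cite[4.2.6]{BBD}, the image of $\pi^*[1]$ in the heart is closed under subquotients, and the right-hand side is the largest quotient of $M$ lying in that image. Finally, if $L_x$ lies in the image, then its support is a union of fibres of $\pi$, so $xs<x$.
\end{proof}

\begin{prop}\label{prop:long}
If $\bw$ is $m$-full and $K\in\cD^{\leq0}$, then there is a distinguished triangle $K'\to E_\bw(K)\to C\rightsquigarrow$ with $K'\in\cD^{\leq-m}$ and $C\in\cC$.
\end{prop}

\begin{proof}
Say that $M\in\cD$ has property $(i)$ if, for every $j>-i$, the object $\pH^j(M)$ has no composition factor other than $L_{w_0}$. The object $K$ has property $(0)$. We claim that if $M$ has property $(i)$ and the word $\bv$ contains every element of $S$, then $E_\bv(M)$ has property $(i+1)$.

Let $M'\to M\to M''\rightsquigarrow$ be the perverse truncation triangle with $M'\in\cD^{\leq-i}$ and $M''$ in degrees $>-i$. We have $M''\in\cC$, hence $E_\bv(M'')\in\cC$, and all its perverse composition factors are $L_{w_0}$.

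Now apply the letters of $\bv$ to $M'$ one at a time. By Lemma \ref{lem:letter} we stay in $\cD^{\leq-i}$, and at each step $\pH^{-i}$ is replaced by one of its quotients. Once the letter $s$ has been applied, the composition factors $L_x$ of $\pH^{-i}$ satisfy $xs<x$, and this persists in the later quotients. At the end they satisfy $xs<x$ for all $s\in S$, so $x=w_0$. Thus $E_\bv(M')$ has property $(i+1)$, and the long exact sequence proves the claim.

By induction $E_\bw(K)$ has property $(m)$. Its truncation at degree $-m$ is the required triangle.
\end{proof}

\noindent\textbf{\thesubsection.2 Restriction to the graph of $F$.} The map $\gamma=(\mathrm{id},F):\Fl\to\Fl\times\Fl$ is $G$-equivariant. So $\Phi^j(K)=\HH^j(\Fl,\gamma^*K)$ defines a cohomological functor from $\cD$ to finite-dimensional $kG$-modules. By proper base change,
\begin{equation}\label{eq:trace}
\Phi^j\big(E_\bw(\Delta_1)\big)\simeq\HH^{2n+j}_c(\X(\bw),k).
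\end{equation}

\begin{lem}\label{lem:exact}
\begin{itemize}
\item[$\mathrm{(i)}$] If $C\in\cC$, then $\Phi^j(C)$ has trivial factors for all $j$.
\item[$\mathrm{(ii)}$] If $K\in\cD^{\leq0}$, then $\Phi^j(\nabla_{w_0}*K)=0$ for $j>0$.
\end{itemize}
\end{lem}

\begin{proof}
The action of $G$ on $\Fl$ extends to the connected group $\G$, so it is trivial on $\Phi^j(L_{w_0})=\HH^{N+j}(\Fl,k)$. This proves (i).

For (ii) we may assume that $K=\Delta_x$. By (\ref{eq:ringel}) we have to compute $\Phi^j(\nabla_y)$ for $y=w_0x$. The map from $\Fl$ to the stack $\G\backslash(\Fl\times\Fl)=\B\backslash\G/\B$ induced by $\gamma$ is smooth, since it is covered by the Lang map $g\mapsto g^{-1}F(g)$, which is \'etale. By smooth base change, $\gamma^*\nabla_y$ is the direct image of $k[l(y)]$ under the inclusion of $\X(y)=\gamma^{-1}\cO(y)$ in $\Fl$. Therefore $\Phi^j(\nabla_y)=\HH^{l(y)+j}(\X(y),k)$, which vanishes for $j>0$ by Lemma \ref{lem:artin}.
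\end{proof}

\begin{thm}\label{thm:trivial}
If $\bw$ is $m$-full and $j<m$, then the $kG$-modules $\HH^j(\X(\bw),k)$ and $\HH^j(\Y_\ell(\bw),k)$ have trivial factors.
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:long} to $K=\Delta_{w_0}$ and convolve on the left with $\nabla_{w_0}$. As $E_\bw$ is a convolution on the right, we obtain a distinguished triangle
\[
\nabla_{w_0}*K'\longrightarrow E_\bw(\Delta_1)\longrightarrow\nabla_{w_0}*C\rightsquigarrow
\]
with $K'\in\cD^{\leq-m}$ and $\nabla_{w_0}*C\in\cC$. For $j<m$ we have $\Phi^{-j}(\nabla_{w_0}*K')=0$ by Lemma \ref{lem:exact}(ii). By (\ref{eq:trace}), the module $\HH^{2n-j}_c(\X(\bw),k)$ then embeds in $\Phi^{-j}(\nabla_{w_0}*C)$, which has trivial factors by Lemma \ref{lem:exact}(i). Poincar\'e duality gives the statement for $\X(\bw)$.

The direct image of $k$ under $\Y_\ell(\bw)\to\X(\bw)$ is a $G$-equivariant local system of free $kT_\ell$-modules of rank one. The powers of the augmentation ideal give it a finite filtration whose quotients are, equivariantly, sums of copies of the constant sheaf. The statement for $\Y_\ell(\bw)$ follows.
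\end{proof}

\section{Loop spaces and torsion}

\subsection{The stable cohomology}

By Lemma \ref{lem:acyclic} and Theorem \ref{thm:trivial}, the variety $\Y_\ell(\bw)$ satisfies the assumptions of Proposition \ref{prop:criterion}. This proves the main result.

\begin{thm}\label{thm:main}
Let $\ell\neq p$ be any prime and let $\bw$ be an $m$-full word, with $m\geq1$. For $j\leq m$ there are maps
\[
\HH^j\big(\Omega(BG^\wedge_\ell),\Lambda\big)\longrightarrow\HH^j(\Y_\ell(\bw),\Lambda),
\]
compatible with cup products and with change of $\Lambda$, which are bijective for $j<m$ and injective for $j=m$.
\end{thm}

\begin{rmk}
(i) The range cannot be improved in general. For $\G=\mathrm{SL}_2$, the word of length $m$ is $m$-full, and the Steinberg character occurs in degree $m$ in the cohomology of its variety \cite{DMR}.

(ii) By a theorem of Friedlander \cite[\S12]{Fr}, the space $\Omega(BG^\wedge_\ell)$ is the homotopy fibre of a Lang map $x\mapsto x^{-1}\psi(x)$ on the $\ell$-completion of the compact Lie group corresponding to $\G$. So the varieties $\Y_\ell(\bw)$ approximate the homotopy fixed points of Frobenius on the group, whose strict fixed points are $G$.

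(iii) The isomorphisms are induced by maps of spaces, namely the $f_\alpha$ in the proof of Proposition \ref{prop:criterion}. In particular they respect Steenrod operations.
\end{rmk}

\subsection{Abelian Sylow subgroups}

From now on $\G$ is semisimple, $F$ defines a split $\F_q$-structure, and $\ell$ divides $|G|$ but not $|W|$. In particular $\ell$ is odd. Let $d$ be the order of $q$ modulo $\ell$ and let $\ell^a$ be the $\ell$-part of $q^d-1$. We denote by $d_1\leq\cdots\leq d_r$ those degrees of $W$ that are divisible by $d$. We have $d_1\geq2$ and $\Z_\ell/(q^{d_i}-1)=\Z/\ell^a$.

\begin{thm}\label{thm:explicit}
Let $\bw$ be an $m$-full word. For $j<\min(m,2d_1+2\ell-5)$ there are isomorphisms, compatible with cup products and with change of $\Lambda$,
\[
\HH^j(\Y_\ell(\bw),\Lambda)\ \simeq\ \HH^j\Big(\prod_{i=1}^rK(\Z/\ell^a,2d_i-2),\Lambda\Big).
\]
In this range, $\dim\HH^j(\Y_\ell(\bw),k)$ is the coefficient of $z^j$ in $\prod_i(1+z^{2d_i-1})/(1-z^{2d_i-2})$.
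\end{thm}

\begin{proof}
We start by recalling the cohomology of $G$, which goes back to Quillen \cite{Qu}. A Sylow $\ell$-subgroup $D$ of $G$ is of the form $L/\ell^aL$, where $L$ is a $\Z_\ell$-lattice of rank $r$ on which the $\ell'$-group $E=N_G(D)/C_G(D)$ acts as a reflection group with degrees $d_1,\ldots,d_r$ \cite{BMa,LS}. Put $D^*=\Hom(D,\Z/\ell^a)$. Since $D$ is abelian, Swan's theorem \cite{Sw} gives
\[
\HH^*(G,\Z/\ell^a)=\HH^*(D,\Z/\ell^a)^E=\big(\mathrm{Sym}(D^*)\otimes\textstyle\bigwedge(D^*)\big)^E,
\]
with exterior generators in degree $1$ and polynomial generators in degree $2$. The Bockstein $\beta$ attached to $\Z/\ell^{2a}$ is the derivation sending the former to the latter. The cohomology with coefficients in $k$ is obtained by reduction modulo $\ell$.

By Solomon's theorem \cite{So}, valid here because $\ell\nmid|E|$, this algebra is free graded-commutative on basic invariants $\varphi_i$ of degree $2d_i$ and on their differentials $\xi_i$ of degree $2d_i-1$. Euler's identity reads $\beta\xi_i=d_i\varphi_i$, and $d_i$ is prime to $\ell$. So $\HH^*(G,k)$ is free on the reductions of the classes $\xi_i$ and $\beta\xi_i$.

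The classes $\xi_i$ define a map
\[
\xi:BG^\wedge_\ell\longrightarrow Q=\prod_iK(\Z/\ell^a,2d_i-1).
\]
By Cartan's computation, for $u\geq2$ the algebra $\HH^*(K(\Z/\ell^a,u),k)$ agrees in degrees less than $u+2(\ell-1)$ with the free graded-commutative algebra on the fundamental class and its Bockstein. Hence $\xi$ is an isomorphism on homology with coefficients in $k$ in degrees at most $t=2d_1+2\ell-4$. Both spaces are simply connected, since $\HH^1(G,k)=0$, and their homotopy groups are finite $\ell$-groups. By the relative Hurewicz theorem, $\xi$ is $t$-connected. Then $\Omega\xi$ is $(t-1)$-connected, and is an isomorphism on cohomology in degrees less than $t-1$.

The first assertion now follows from Theorem \ref{thm:main}, and the second from Cartan's computation applied to $\Omega Q$.
\end{proof}

\subsection{Roots of the full twist}

Assume in addition that $\G$ is simple, with Coxeter number $h$, and that $d$ divides $h$. Let $\bc$ be a word in which each element of $S$ occurs exactly once. In the braid monoid, $\bc^h$ is the full twist. Thus $\bw=\bc^{h/d}$ is a $d$-th root of the full twist, and $\Y(\bw)$ is the variety attached to the principal $\ell$-block by the geometric form of Brou\'e's conjecture \cite{BMi2}. The group $T_\ell$ is non-trivial, as $w$ has a primitive $d$-th root of unity as an eigenvalue.

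For $d=h$, the principal block parts of the cohomology of $\X(\bw)$ and of $\Y_\ell(\bw)$ are torsion-free \cite{Du2,DR}. For smaller $d$ we obtain the following.

\begin{cor}\label{cor:roots}
Let $\bw=\bc^{h/d}$ and let $\nu$ be the number of degrees of $W$ equal to $d_1$.
\begin{itemize}
\item[$\mathrm{(i)}$] If $d<h$, the torsion subgroup of $\HH^2(\X(\bw),\Z_\ell)$ is isomorphic to $T_\ell$.
\item[$\mathrm{(ii)}$] If $h/d\geq2d_1-1$, then $\HH^j(\Y_\ell(\bw),\Z_\ell)=0$ for $0<j<2d_1-1$, and the torsion subgroup of $\HH^{2d_1-1}(\Y_\ell(\bw),\Z_\ell)$ is isomorphic to $(\Z/\ell^a)^\nu$.
\end{itemize}
In both cases this torsion lies in the principal block of $G$.
\end{cor}

\begin{proof}
The word $\bw$ is $(h/d)$-full. We use the following consequence of the universal coefficient theorem. Suppose that $A$ is a finite abelian $\ell$-group and that a variety $Y$ satisfies $\HH^j(Y,\Z/\ell^i)\simeq\Hom(A,\Z/\ell^i)$, compatibly for all $i$. Then $\HH^j(Y,\Z_\ell)=0$, and the torsion subgroup of $\HH^{j+1}(Y,\Z_\ell)$ is identified with $\HH^j(Y,\Z/\ell^i)\simeq A$ for $i$ large.

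If $d<h$, Theorem \ref{thm:explicit} shows that $\Y_\ell(\bw)$ is connected and that $\HH^1(\Y_\ell(\bw),\Z/\ell^i)=0$. By the Hochschild-Serre sequence, $\HH^1(\X(\bw),\Z/\ell^i)=\Hom(T_\ell,\Z/\ell^i)$. This gives (i).

Under the assumption of (ii), Theorem \ref{thm:explicit} applies up to degree $2d_1-2$. By the Hurewicz theorem, $\HH^j(\Y_\ell(\bw),\Z/\ell^i)$ vanishes for $0<j<2d_1-2$ and is $\Hom((\Z/\ell^a)^\nu,\Z/\ell^i)$ for $j=2d_1-2$. This gives (ii).

In both cases the torsion has been identified with a cohomology group with finite coefficients in a degree less than $h/d$. Its composition factors are trivial by Theorem \ref{thm:trivial}.
\end{proof}

By Poincar\'e duality, the torsion of $\HH^j$ is dual to that of $\HH_c^{2n-j+1}$, so the corollary can equally be read in compactly supported cohomology.

\begin{exemple}
In each of the following cases, the principal block part of the cohomology of $\Y(\bc^{h/d})$ has torsion subgroup $\Z/\ell^a$ in the indicated degree.
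\[
\begin{array}{l|l|c}
\text{order of $q$ modulo $\ell$}&\text{group}&\text{degree}\\ \hline
d=1\ \text{(full twist)}&\text{any type of rank at least }2&3\\
d=2&\text{any type with $h$ even and }h\geq6&3\\
d\geq3&\mathrm{SL}_h\text{ with }d\mid h\text{ and }h\geq d(2d-1)&2d-1
\end{array}
\]
\end{exemple}

\begin{rmk}
For the primes considered in \cite{DR} we have $d=d_1=h$. Theorem \ref{thm:explicit} then shows that $\HH^j(\Y_\ell(\bc^m),k)=0$ for $0<j<\min(m,2h-2)$. The cohomology complex is perfect, being a direct summand of that of the free $G$-variety $\widetilde\Y$ in the proof of Lemma \ref{lem:acyclic}. It therefore begins like an injective resolution of the trivial module. In this sense the powers of a Coxeter element realise geometrically the first steps of Green's walk around the Brauer tree.
\end{rmk}

\end{document}
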